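\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}

\newcommand{\divv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kbar}{\overline{k}}

\title[The signed count of 2-torsion points]
{The signed count of 2-torsion points as a signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kummer's theorem that the real $2$-torsion points of
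a principally polarized real abelian variety of dimension $g$, counted with
signs, add up to $2^g$. The count is the signature of the form $\tr(XY)$ on
real matrices of size $2^g$. The same method proves the arithmetic count that
Kummer conjectured over all fields of characteristic different from two.
\end{abstract}
\maketitle

\section{Introduction}
The number of real solutions of an enumerative problem usually changes with
the data, but it can often be made constant by weighting the solutions with
signs. The best known instance is Segre's division of the real lines on a
smooth cubic surface into two types whose numbers always differ by three
\cite{segre}. Kummer \cite{kummer} found a count of this kind on a principally
polarized real abelian variety of dimension $g$. He attached a sign $q_2(a)$ to
each real $2$-torsion point $a$ and showed that these signs sum to $2^g$. His
proof, the only one we know of in the literature, first constructs a bilinear
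pairing on torsion points. Using biduality and Lang's reciprocity formula
\cite{lang}, it identifies $q_2$ as a quadratic refinement of the Weil pairing.
It then takes from Gross and Harris \cite{grossharris} that the $2$-torsion of
the identity component of the real locus is maximal isotropic, and cancels the
remaining points in pairs.

In this note we obtain the count (Theorem~\ref{thm:real}) from the fact that
the form $\tr(XY)$ on real $n\times n$ matrices has signature $n$. The
$2$-torsion points act by translation on the $2^g$-dimensional space of second
order theta functions, and the resulting matrices are an orthogonal basis for
this form (Lemma~\ref{lem:orth}). The square of the matrix of a real point $a$
is a scalar of sign $q_2(a)$ (Lemma~\ref{lem:sign}), and a pair of conjugate
points contributes nothing to the signature. These two lemmas and Sylvester's
law of inertia are the whole proof. It uses neither the Weil pairing, nor any
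property of $q_2$ beyond its definition, nor the topology of the real locus.
Since it computes a quadratic form and not just a number, it also leads to a
proof of Kummer's conjectural count in the Grothendieck--Witt group
(Theorem~\ref{thm:arith}). In \cite[\S8]{kummer} this was verified for $g=1$,
and over certain fields when all $2$-torsion points are rational.

The translation operators are those of Mumford's theta group
\cite{mumfordeq}, and it is well known that they span the matrix algebra. For
elliptic curves this is used to relate the \'etale algebra of the torsion points
to a matrix algebra in \cite[\S4]{cfoss}. Reading a signed count as the
signature of a trace form goes back to Hermite and Sylvester. What we add is
that Kummer's signs are the signs of the squares of these operators, and that
his count is therefore a signature.

\subsection{Conventions}
Throughout, $k$ is a field of characteristic different from $2$ with algebraic
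closure $\kbar$, and $A$ is an abelian variety of dimension $g\geq1$ over $k$.
We write $A_2$ for its $2$-torsion subscheme, which is \'etale of degree $4^g$,
and $t_x$ for translation by $x$. Statements of \cite{kummer} and \cite{cfoss}
are numbered as in the arXiv versions.

\section{Preliminaries on abelian varieties}
A divisor $E$ on $A$ defines a homomorphism $\phi_E\colon A\to A^\vee$,
$x\mapsto[t_x^*E-E]$. It is additive in $E$ and does not change when $E$ is
translated. We fix a \emph{principal polarization} $\lambda\colon A\to A^\vee$,
that is, an isomorphism over $k$ which equals $\phi_\Theta$ for some ample
divisor $\Theta$ on $A_{\kbar}$.

\begin{Def}[{\cite[Definition~3.5]{kummer}}]\label{def:q}
Let $a\in A_2(k)$. Choose a divisor $D$ on $A$ in the class $\lambda(a)$ whose
support avoids $0$ and $a$, and $f\in k(A)$ with $\divv(f)=2D$. Then $q_2(a)$ is
the class of $f(a)/f(0)$ in $k^\times/(k^\times)^2$. For $k=\R$ we view it as a
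sign $\pm1$.
\end{Def}

Another choice of $D$ and $f$ multiplies $f$ by a constant and a square, so
$q_2(a)$ is well defined. We need two textbook facts about abelian varieties
over $\kbar$.

\subsection*{Riemann--Roch}
An ample line bundle $L$ on an abelian variety of dimension $g$ satisfies
$h^0(L)=(L^g)/g!$ and $h^0(L)^2=\deg\phi_L$ \cite[\S16]{mumford}.

\subsection*{Descent}
Let $a\neq0$ be a $2$-torsion point and $\pi$ the isogeny of degree two with
kernel $\{0,a\}$. An involution of a line bundle $L$ that lifts $t_a$ determines
a line bundle $M$ on the quotient with $\pi^*M\cong L$, and the global sections
of $M$ are the invariant global sections of $L$ \cite[\S7]{mumford}.

\section{Translation operators}\label{sec:operators}
Let $E$ be an ample divisor on $A$, defined over $k$, with $\phi_E=2\lambda$.
The space
\[
 V=H^0(A,\cO(E))=\{s\in k(A)^\times\mid\divv(s)+E\geq0\}\cup\{0\}
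\]
has dimension $2^g$ by Riemann--Roch. For $a\in A_2(\kbar)$ we have
$\phi_E(a)=0$. So there is a rational function $\varphi_a$ on $A_{\kbar}$, unique
up to a scalar, with $\divv(\varphi_a)=t_a^*E-E$. We define
\[
 U_a\colon V_{\kbar}\to V_{\kbar},\quad s\mapsto\varphi_a\cdot t_a^*s.
\]
The function $\varphi_a\cdot t_a^*\varphi_b$ has divisor $t_{a+b}^*E-E$. Hence
$U_aU_b$ is a scalar multiple of $U_{a+b}$, and $U_a^2$ is multiplication by the
nonzero constant
\[
 c_a:=\varphi_a\cdot t_a^*\varphi_a.
\]

\begin{lem}\label{lem:orth}
For $a,b\in A_2(\kbar)$ we have $\tr(U_a^2)=2^gc_a$, and $\tr(U_aU_b)=0$ if
$a\neq b$. Thus the $U_a$ are an orthogonal basis of $\End(V_{\kbar})$ for the
form $\tr(XY)$.
\end{lem}

\begin{proof}
The first formula is clear. For the second it suffices to show $\tr(U_a)=0$ for
$a\neq0$, and we may scale $\varphi_a$ so that $c_a=1$. Then
$s\mapsto\pm\varphi_a\cdot t_a^*s$ are two involutions of $\cO(E)$ lifting $t_a$.
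By descent, the $(\pm1)$-eigenspaces of $U_a$ are the spaces of sections of line
bundles $M_\pm$ with $\pi^*M_\pm\cong\cO(E)$. Both $M_+$ and $M_-$ are therefore
ample with self-intersection number $(E^g)/2$. By Riemann--Roch the two
eigenspaces have the same dimension, so $\tr(U_a)=0$. Finally, $4^g$ pairwise
orthogonal non-isotropic vectors in a space of dimension $4^g$ form a basis.
\end{proof}

\section{Real abelian varieties}
Let $k=\R$ and denote complex conjugation by a bar. Choose an ample divisor
$\Theta$ on $A_\C$ with $\phi_\Theta=\lambda$, and translate it so that its
support avoids $A_2(\C)$. Because $\lambda$ is defined over $\R$, we also have
$\phi_{\overline\Theta}=\lambda$. We can thus apply Section~\ref{sec:operators}
to the real divisor
\[
 E=\Theta+\overline\Theta.
\]

\begin{lem}\label{lem:sign}
For $a\in A_2(\R)$ one can choose $\varphi_a$ real and such that $c_a$ has sign
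$q_2(a)$.
\end{lem}

\begin{proof}
Let $D$ and $f$ be as in Definition~\ref{def:q}. Then
$t_a^*\Theta-\Theta=D+\divv(r)$ for some $r\in\C(A)$, which has no zero or pole
at $0$ and $a$. Adding the conjugate equation gives
$t_a^*E-E=\divv(fr\overline r)$. We take $\varphi_a=fr\overline r$ and evaluate
the constant $c_a$ at $0$:
\[
 c_a=\varphi_a(0)\varphi_a(a)=f(0)f(a)\cdot|r(0)r(a)|^2.\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem~4.2]{kummer}}]\label{thm:real}
Let $A$ be a principally polarized abelian variety of dimension $g$ over $\R$.
Then
\[
 \sum_{a\in A_2(\R)}q_2(a)=2^g.
\]
\end{thm}

\begin{proof}
We compute the signature of $\tr(XY)$ on $\End(V)$ in two ways. Identify
$\End(V)$ with the real $n\times n$ matrices, where $n=2^g$. The form is positive
definite on symmetric matrices and negative definite on skew-symmetric ones,
and these two subspaces are orthogonal. So the signature is
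$\binom{n+1}{2}-\binom n2=2^g$.

For real $a$ choose $\varphi_a$ as in Lemma~\ref{lem:sign}. For each pair
$\{a,\overline a\}$ of non-real points choose $\varphi_a$ with $c_a=1$ and put
$\varphi_{\overline a}=\overline{\varphi_a}$, so that
$U_{\overline a}=\overline{U_a}$. By Lemma~\ref{lem:orth}, the matrices $U_a$ for
real $a$, together with
\[
 U_a+U_{\overline a}\quad\text{and}\quad i(U_a-U_{\overline a})
\]
for each non-real pair, form an orthogonal basis of the real space $\End(V)$.
On the two displayed matrices $\tr(X^2)$ takes the values $2^{g+1}$ and
$-2^{g+1}$, so they cancel in the signature. For real $a$ the value
$\tr(U_a^2)=2^gc_a$ has sign $q_2(a)$. Hence the signature is also
$\sum_{a\in A_2(\R)}q_2(a)$.
\end{proof}

\begin{rem}
The proof applies word for word over any real closed field, which gives
\cite[Remark~4.3]{kummer} as well.
\end{rem}

\begin{ex}
On the elliptic curve $y^2=x^3-x$ with origin $O$, take $E=2O$, so that $V$ has
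the basis $1,x$. For $a=(z,0)$ we can take $\varphi_a=x-z$. The operators for
$z=-1,0,1$ are
\[
 \begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad
 \begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
 \begin{pmatrix}-1&1\\1&1\end{pmatrix}.
\]
Their squares are $2$, $-1$ and $2$, the values of $q_2$ found in
\cite[Example~3.7]{kummer}. Together with the identity we have three symmetric
matrices and a skew-symmetric one, and the count is $3-1=2$.
\end{ex}

\section{An arithmetic count}
This section is not needed for Theorem~\ref{thm:real}. We return to an arbitrary
field $k$ of characteristic different from $2$. Write $\langle c\rangle$ for the
class of the form $cx^2$ in the Grothendieck--Witt group $\GW(k)$. For a finite
separable extension $K/k$ and $c\in K^\times$, write $\Tr_{K/k}\langle c\rangle$
for the class of the form $x\mapsto\tr_{K/k}(cx^2)$ on $K$.

We first need a substitute for $\Theta+\overline\Theta$. Let $\cP$ be the
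Poincar\'e bundle on $A\times A^\vee$ and let $E$ be a divisor on $A$ with
$\cO(E)\cong(\id,\lambda)^*\cP$. Put $\iota=[-1]$. Over any extension of $k$ where
$\lambda=\phi_\Theta$ for a divisor $\Theta$, we have
\begin{equation}\label{eq:E}
 E\sim[2]^*\Theta-2\Theta\sim\Theta+\iota^*\Theta
\end{equation}
by the construction of $\cP$ and the theorem of the cube
\cite[\S6, \S8]{mumford}. In particular, $E$ is ample and $\phi_E=2\lambda$.

\begin{lem}\label{lem:class}
Let $a\in A_2(k)$ and choose $\varphi_a\in k(A)$. Then the square class of $c_a$
is $q_2(a)$.
\end{lem}

\begin{proof}
Rescaling $\varphi_a$ changes $c_a$ by a square. Replacing $E$ by $E+\divv(\rho)$
multiplies $\varphi_a$ by $t_a^*\rho/\rho$ and leaves $c_a$ unchanged.

The divisor classes $[\Theta]$ with $\phi_\Theta=\lambda$ form a torsor $T$ under
$A^\vee$, see \cite[\S3.1]{poonenrains}. As $T$ is geometrically integral, a
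non-square of $k$ remains a non-square in $k(T)$. We may therefore replace $k$
by $k(T)$. Then $T$ has a rational point, and because $A(k)\neq\emptyset$ this
point is the class of a divisor $\Theta$ on $A$. We move $\Theta$ in its class so
that its support avoids $0$ and $a$. By \eqref{eq:E} we may assume
$E=\Theta+\iota^*\Theta$.

Let $D=t_a^*\Theta-\Theta$, so that $[2]^*D\sim2D\sim0$. Since $t_a$ commutes with
$\iota$, we can choose $\varphi_a$, $f$ and $h$, all with value $1$ at $0$, such
that
\[
 \divv(\varphi_a)=D+\iota^*D,\qquad\divv(f)=2D,\qquad\divv(h)=[2]^*D.
\]
Comparing divisors and values at $0$ shows $\varphi_a\circ[2]=h\cdot\iota^*h$ and
$f\circ[2]=h^2$. Let $x\in A(\kbar)$ satisfy $2x=a$. We repeat the usual proof
that the Weil pairing is alternating \cite[\S20]{mumford}. The divisor
$\Theta'=[2]^*\Theta$ is invariant under $t_a$, and
$\divv(h)=t_x^*\Theta'-\Theta'$. So $h\cdot t_x^*h$ is constant. It then equals its
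translate $t_x^*h\cdot t_a^*h$, which gives $t_a^*h=h$. As $-x=x+a$, we conclude
\[
 c_a=\varphi_a(0)\varphi_a(a)=h(x)h(-x)=h(x)^2=f(a)/f(0).\qedhere
\]
\end{proof}

For a closed point $a$ of $A_2$ with residue field $\kappa(a)$, we compute
$q_2(a)$ on $A_{\kappa(a)}$. In \cite[\S8.2]{kummer} the class
$\langle q_2(a)\rangle$ is written as a local $\mathbb{A}^1$-degree. With this
translation, the following statement is \cite[Conjecture~8.2]{kummer}.

\begin{thm}\label{thm:arith}
Let $A$ be a principally polarized abelian variety of dimension $g$ over a field
$k$ of characteristic different from $2$. Summing over the closed points of
$A_2$, we have in $\GW(k)$
\[
 \sum_{a\in A_2}\Tr_{\kappa(a)/k}\langle q_2(a)\rangle
 =2^{g-1}\bigl((2^g+1)\langle1\rangle+(2^g-1)\langle-1\rangle\bigr).
\]
\end{thm}

\begin{proof}
For each closed point $a$ choose $\varphi_a$ over $\kappa(a)$, so that
$U_a\in\End(V)\otimes\kappa(a)$. As $\sigma$ runs through the $k$-embeddings of
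$\kappa(a)$ into $\kbar$, the $\sigma(U_a)$ are translation operators for the
geometric points above $a$. Consider the $k$-linear map
\[
 \bigoplus_{a\in A_2}\kappa(a)\to\End(V),\quad
 (x_a)_a\mapsto X=\sum_a\sum_\sigma\sigma(x_aU_a).
\]
Lemma~\ref{lem:orth} shows that it becomes bijective over $\kbar$ and that
\[
 \tr(X^2)=2^g\sum_a\tr_{\kappa(a)/k}(c_ax_a^2).
\]
By Lemma~\ref{lem:class}, applied over each $\kappa(a)$, the left-hand side of the
theorem is thus the class of the form $2^{-g}\tr(X^2)$ on $n\times n$ matrices,
where $n=2^g$. Now
\[
 \tr(X^2)=\sum_iX_{ii}^2+2\sum_{i<j}X_{ij}X_{ji},
\]
so this class is
$n\langle2^{-g}\rangle+\binom n2(\langle1\rangle+\langle-1\rangle)$. Since $n$ is
even and $2x^2+2y^2=(x+y)^2+(x-y)^2$, we have
$n\langle2^{-g}\rangle=n\langle1\rangle$. The class is therefore
$\binom{n+1}2\langle1\rangle+\binom n2\langle-1\rangle$, as claimed.
\end{proof}

\end{document}
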